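\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\dint}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Wass}{Wass}
\DeclareMathOperator{\Kol}{Kol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title{\bfseries A short proof of the limit theorems for\\
$\lambda$-geodesic Poisson hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

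\begin{document}
\maketitle

\begin{abstract}\noindent
Kabluchko, Rosen and Th\"ale found the limit law of the surface area that a
Poisson process of $\lambda$-geodesic hyperplanes places in a large ball of
$d$-dimensional hyperbolic space, for all $d\geq2$ and $0\leq\lambda\leq1$.
A short proof of their results is given. It rests on an Archimedes-type
formula for the sections of a ball, which treats geodesic hyperplanes,
equidistants and horospheres at once. The Gaussian limits then follow from the
classical Berry--Esseen theorem, and the non-Gaussian ones from the variance
formula for Poisson sums. As by-products, the rate for $d=3$ improves from
$R^{-1}$ to $R^{-3/2}$, and the non-Gaussian limits are attained in $L^2$.

\smallskip\noindent
\textbf{Keywords.} Berry--Esseen theorem, horospheres, hyperbolic stochastic
geometry, hyperboloid model, $\lambda$-geodesic hyperplanes, Poisson process.

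\smallskip\noindent
\textbf{MSC 2020.} Primary 60D05; Secondary 52A55, 60F05, 60G55.
\end{abstract}

\section{Introduction and motivation}

Negative curvature can change the fluctuations of a random geometric system
completely. A basic example is the total surface area of a Poisson hyperplane
process inside a ball of radius $R\to\infty$. It is asymptotically Gaussian in
every Euclidean space, whereas Herold, Hug and Th\"ale \cite{HHT} discovered
that in hyperbolic space $\HH^d$ this is so only for $d\leq3$. Kabluchko, Rosen
and Th\"ale \cite{KRT} identified the infinitely divisible limit for $d\geq4$.
They did this for the whole family of $\lambda$-geodesic hyperplanes of Solanes
\cite{Sol}, which leads from totally geodesic hyperplanes ($\lambda=0$) through
equidistants to horospheres ($\lambda=1$). The dichotomy persists for all
$\lambda<1$, while horospheres give a Gaussian limit of variance $1/2$ in every
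dimension. Later work concerns rates for horospheres \cite{KRT2}, geodesic flats
of higher codimension and their intersections \cite{BHT,BH}, and visibility
\cite{KMT}.

The aim of this note is to prove the limit theorems of \cite{KRT} by a shorter
and more elementary route. Most of the effort in \cite{KRT} goes into computing
and then estimating the intrinsic radius of the section of a ball by a
$\lambda$-geodesic hyperplane $H$. We never use this radius. Instead, we let $p$
be the point of $H$ nearest to the centre $\bo$ of the ball and use on $H$ the
coordinate
\[
t=\cosh\dist(p,x)-1 .
\]
It plays the role of the height in Archimedes' theorem on spherical caps: the
function $\cosh\dist(\bo,x)$ is \emph{affine} in $t$, and the area element is a
power of a quadratic polynomial in $t$. Once this is known, it suffices to
compare the area of a section with a power of its height. From the theory of
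normal approximation we need only the Berry--Esseen theorem for independent,
identically distributed summands.

Section \ref{sec:results} describes the model and states the theorems. The
section formula is derived in Section \ref{sec:geometry}, and the theorems are
proved in Section \ref{sec:proofs}. Section \ref{sec:comparison} records which
steps are taken over from earlier work and which have been replaced.

\paragraph{Notation and terminology.}
We fix $d\geq2$ and an origin $\bo\in\HH^d$. The closed ball of radius $R$ about
$\bo$ is $B_R^d$, and $\cH^{d-1}$ is the hyperbolic surface measure. The unit
ball of $\RR^k$ has volume $\kappa_k$ and surface area $\omega_k=k\kappa_k$; in
particular $\omega_1=2$. We put $x_+=\max(x,0)$. The letter $N$ denotes a
standard Gaussian variable and $\xrightarrow{D}$ convergence in distribution.
The Kolmogorov distance $d_{\Kol}$ and the Wasserstein distance $d_{\Wass}$ of
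two random variables are the $L^\infty$- and the $L^1$-distance of their
distribution functions, and $d_\star$ stands for either of them.

\section{Model and results}\label{sec:results}

Let $\lambda\in[0,1]$. A \emph{$\lambda$-geodesic hyperplane} is a complete,
connected, totally umbilic hypersurface $H\subset\HH^d$ of normal curvature
$\lambda$. In other words, $H$ has a unit normal field $n$ such that
\begin{equation}\label{eq:umbilic}
\nabla_Xn=-\lambda X\qquad\text{for all $X$ tangent to $H$.}
\end{equation}
For $\lambda>0$ this normal points to the convex side of $H$. Given a unit
vector $u\in\Sph^{d-1}\subset T_\bo\HH^d$, let $\gamma_u$ be the geodesic with
initial velocity $u$. For $s\in\RR$, let $H(s,u)$ be the $\lambda$-geodesic
hyperplane that passes through $\gamma_u(s)$ with normal $-\gamma_u'(s)$. Thus
$s$ is its signed distance from $\bo$. Put
\[
\mu:=\sqrt{1-\lambda^2},\qquad w(s):=\cosh s-\lambda\sinh s,\qquad
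\nu(\dint s):=w(s)^{d-1}\,\dint s .
\]
The isometry-invariant measure on $\lambda$-geodesic hyperplanes, normalized as
in \cite{KRT}, is the image of $\nu(\dint s)\,\dint u$ under
$(s,u)\mapsto H(s,u)$, where $\dint u$ is the uniform probability measure.

We realize the Poisson process $\eta_\lambda$ with this intensity measure as the
image of a Poisson process of pairs $(s,u)$. The first coordinates then form a
Poisson process $\xi$ on $\RR$ with intensity measure $\nu$. The quantity of
interest is
\[
S_R:=\sum_{H\in\eta_\lambda}\cH^{d-1}(H\cap B_R^d).
\]
If $\lambda<1$, we set $\Delta:=\artanh\lambda$. Then
$w(s)=\mu\cosh(s-\Delta)$, so $\zeta:=\{|s-\Delta|:s\in\xi\}$ is a Poisson
process on $[0,\infty)$ with density $s\mapsto2\mu^{d-1}\cosh^{d-1}(s)$.

\begin{theorem}\label{thm:main}
Let $0\leq\lambda<1$.
\begin{itemize}
\item[\rm(i)] There is an absolute constant $c$ such that, for all $R\geq2$,
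\[
d_\star\bigg(\frac{S_R-\EE S_R}{\sqrt{\Var S_R}},N\bigg)\leq
\begin{cases}
c\,(1-\lambda)^{-3/4}\,e^{-R/2}&\text{if }d=2,\\
c\,(1-\lambda)^{-1/2}\,R^{-3/2}&\text{if }d=3.
\end{cases}
\]
\item[\rm(ii)] If $d\geq4$, the limit
\[
Z_{d,\lambda}:=\lim_{T\to\infty}\bigg(\sum_{s\in\zeta,\ s\leq T}
\cosh^{-(d-2)}(s)-2\mu^{d-1}\sinh T\bigg)
\]
exists almost surely and in $L^2$. It is centred, non-degenerate and infinitely
divisible without Gaussian component. As $R\to\infty$,
\[
\frac{S_R-\EE S_R}{e^{(d-2)R}}\longrightarrow
\frac{\omega_{d-1}}{(d-2)2^{d-2}\mu}\,Z_{d,\lambda}
\]
in $L^2$, and hence in distribution.
\end{itemize}
\end{theorem}

For horospheres the answer does not depend on the dimension.

\begin{theorem}\label{thm:horo}
Let $\lambda=1$ and $d\geq2$. Then, as $R\to\infty$,
\[
\frac{S_R-\EE S_R}{\sqrt{\Var S_R}}\xrightarrow{D}\frac{N}{\sqrt2}.
\]
\end{theorem}

\begin{remark}
These statements contain all the limit theorems of \cite[Section 2]{KRT}. There,
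the bounds in (i) are $c(1-\lambda)^{-1}e^{-R/2}$ and
$c(1-\lambda)^{-1/2}R^{-1}$, for $R$ above a threshold depending on $\lambda$,
and the convergence in (ii) is in distribution. For $d=3$ and $\lambda=0$ the
rate in \cite[Theorem 1.2]{BHT} is also $R^{-1}$.
\end{remark}

\section{Geometry of $\lambda$-geodesic sections of a ball}\label{sec:geometry}

The next formula is the only geometric input to the proofs.

\begin{proposition}\label{prop:section}
For all $\lambda\in[0,1]$ we have
$\cH^{d-1}(H(s,u)\cap B_R^d)=V(t_R(s))$, where
\[
t_R(s):=\frac{(\cosh R-\cosh s)_+}{w(s)},\qquad
V(t):=\omega_{d-1}\int_0^t(2\tau+\mu^2\tau^2)^{\frac{d-3}2}\,\dint\tau .
\]
\end{proposition}

\begin{proof}
View $\HH^d$ as the upper sheet of $\{\langle x,x\rangle=-1\}$ in Minkowski
space, so that $\cosh\dist(x,x')=-\langle x,x'\rangle$. Let $H=H(s,u)$,
$p=\gamma_u(s)$ and $n_0=n(p)$. Following the geodesic from $p$ back to the
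origin gives $\bo=(\cosh s)\,p+(\sinh s)\,n_0$.

We first parametrize $H$. For $X\in T_xH$, the ordinary derivative $D_Xn$
satisfies $\langle D_Xn,x\rangle=-\langle n,X\rangle=0$. It is therefore tangent
to $\HH^d$ and equals $\nabla_Xn$. By \eqref{eq:umbilic}, the vector
$n(x)+\lambda x$ is constant on $H$, and so
\[
H\subset Q:=\{x\in\HH^d:\langle x,n_0+\lambda p\rangle=-\lambda\}.
\]
The points of $\HH^d$ are the vectors $(1+t)p+\beta n_0+y$ with $t\geq0$,
$\beta\in\RR$, $y\in T_pH$ and $\beta^2+|y|^2=2t+t^2$. The equation of $Q$ says
that $\beta=\lambda t$. Hence $Q$ consists of the points
\begin{equation}\label{eq:param}
x=p+t\,(p+\lambda n_0)+y,\qquad t\geq0,\qquad |y|=r(t):=\sqrt{2t+\mu^2t^2}.
\end{equation}
Here $t$ is a smooth function of $y\in T_pH$, so $Q$ is a connected
hypersurface. As $H$ is open in $Q$ and complete, $H=Q$.

From \eqref{eq:param} we read off
\[
\cosh\dist(\bo,x)=(1+t)\cosh s-\lambda t\sinh s=\cosh s+t\,w(s).
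\]
Thus $H\cap B_R^d$ is empty if $|s|>R$, and is the cap $\{t\leq t_R(s)\}$
otherwise.

To find its area, write $y=r(t)\theta$ with $\theta\in\Sph^{d-2}\subset T_pH$.
The vector $\partial_tx=p+\lambda n_0+r'\theta$ is orthogonal to the
$\theta$-directions. Since $(rr')^2=(1+\mu^2t)^2=1+\mu^2r^2$, its squared length
is $-\mu^2+(r')^2=r^{-2}$. The metric of $H$ is therefore
$r^{-2}\dint t^2+r^2\dint\theta^2$, with area element
$r^{d-3}\,\dint t\,\dint\theta$. Integrating over the cap gives $V(t_R(s))$.
(For $d=2$, the sphere $\Sph^0$ consists of $\omega_1=2$ points.)
\end{proof}

We shall use that $0<w(s)\leq e^{|s|}$, and that the height $t_R$ is comparable
to $e^R/w$:
\begin{equation}\label{eq:height}
1+t_R(s)\leq\frac{e^R}{w(s)}\quad\text{for }|s|\leq R,\qquad\qquad
t_R(s)\geq\frac{e^R}{6\,w(s)}\quad\text{for }|s|\leq R-1 .
\end{equation}
In the first case, $(1+t_R(s))\,w(s)=\cosh R-\lambda\sinh s\leq e^R$. In the
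second, $\cosh R\geq\cosh1\cosh s\geq\frac32\cosh s$, so that
$\cosh R-\cosh s\geq\frac13\cosh R\geq\frac16e^R$.

\section{Proofs}\label{sec:proofs}

From now on $R\geq2$. By Proposition \ref{prop:section},
\[
S_R=\sum_{s\in\xi}f_R(s),\qquad f_R(s):=V(t_R(s)),
\]
and $f_R$ is bounded and vanishes outside $[-R,R]$.

\subsection{Poisson sums}

For a bounded measurable function $f$ with bounded support, put
\[
I_k(f):=\int f^k\,\dint\nu,\qquad M(f):=\sum_{s\in\xi}f(s)-I_1(f).
\]
Campbell's theorem \cite[Section 3.2]{Kingman} states that
$\EE e^{\mathrm izM(f)}=\exp\int(e^{\mathrm izf}-1-\mathrm izf)\,\dint\nu$. In
particular,
\begin{equation}\label{eq:moments}
\EE M(f)=0,\qquad\EE M(f)^2=I_2(f),\qquad\EE M(f)^3=I_3(f).
\end{equation}
So $S_R-\EE S_R=M(f_R)$ and $\Var S_R=I_2(f_R)$.

Recall the classical Berry--Esseen theorem: if $Y_1,\dots,Y_m$ are independent,
identically distributed and centred, with $\sigma^2=m\,\EE Y_1^2\in(0,\infty)$,
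then
\begin{equation}\label{eq:BE}
d_\star\big(\sigma^{-1}(Y_1+\dots+Y_m),N\big)\leq3\,\sigma^{-3}\,m\,\EE|Y_1|^3 .
\end{equation}
See \cite[Section XVI.5]{Feller} for $d_{\Kol}$ and \cite{Goldstein} for
$d_{\Wass}$. The following consequence is well known \cite{KS,Shevtsova}; we
include its short proof.

\begin{lemma}\label{lem:BE}
If $f\geq0$ and $I_2(f)>0$, then
$d_\star\big(M(f)/\sqrt{I_2(f)},N\big)\leq3\,I_3(f)/I_2(f)^{3/2}$.
\end{lemma}

\begin{proof}
Write $\xi$ as a superposition of $m$ independent Poisson processes with
intensity measure $\nu/m$, and accordingly $M(f)=Y_1+\dots+Y_m$. Since
$Y_1\geq-I_1(f)/m$, we have $|Y_1|^3\leq Y_1^3+2(I_1(f)/m)^3$. By
\eqref{eq:moments} for $\nu/m$, this gives
$m\,\EE|Y_1|^3\leq I_3(f)+2I_1(f)^3/m^2$. Apply \eqref{eq:BE} and let
$m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i) for $d=2$}

Here $V(t)=2\int_0^t(2\tau+\mu^2\tau^2)^{-1/2}\,\dint\tau$. For $|s|\leq R-1$,
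\eqref{eq:height} gives $t_R(s)\geq\frac16$, hence
$f_R(s)\geq V(\frac16)\geq\frac13$. Therefore
\begin{equation}\label{eq:lower2}
I_2(f_R)\geq\frac19\int_{-(R-1)}^{R-1}w(s)\,\dint s=\frac29\sinh(R-1)
\geq\frac{e^R}{30}.
\end{equation}
On the other hand, $2\tau+\mu^2\tau^2\geq\mu\tau^{3/2}$ by the
arithmetic--geometric mean inequality, so $V(t)\leq8\mu^{-1/2}t^{1/4}$. Using
\eqref{eq:height} and then $w(s)\leq e^{|s|}$, we get for $k\in\{2,3\}$
\begin{equation}\label{eq:upper2}
I_k(f_R)\leq8^k\mu^{-k/2}e^{kR/4}\int_{-R}^Rw(s)^{1-k/4}\,\dint s
\leq8^{k+1}\mu^{-k/2}e^R .
\end{equation}
Lemma \ref{lem:BE} now bounds the distance by $c\,\mu^{-3/2}e^{-R/2}$ with an
absolute constant $c$, and $\mu^2\geq1-\lambda$.\qed

\subsection{Proof of Theorem \ref{thm:main} (i) for $d=3$ and of Theorem
\ref{thm:horo}}

If $d=3$ or $\lambda=1$, the term $\mu^2\tau^2$ has no effect on $V$, and
$V(t)=\kappa_{d-1}(2t)^b$ with $b:=\frac{d-1}2$. We can therefore treat the two
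cases together. Put $A:=\kappa_{d-1}(2e^R)^b$ and $\sigma^2:=I_2(f_R)$. By
\eqref{eq:height},
\[
f_R\leq A\,w^{-b}\quad\text{on }\RR,\qquad\qquad
f_R\geq6^{-b}A\,w^{-b}\quad\text{on }[-(R-1),R-1].
\]
Since $\nu$ has density $w^{2b}$ and $2(R-1)\geq R$, it follows that
\begin{equation}\label{eq:sigma}
6^{-2b}A^2R\leq\sigma^2\leq2A^2R .
\end{equation}

Suppose that $d=3$ and $\lambda<1$. Then $b=1$ and
\[
I_3(f_R)\leq A^3\int_\RR\frac{\dint s}{\mu\cosh(s-\Delta)}=\frac{\pi A^3}{\mu}.
\]
By Lemma \ref{lem:BE} and \eqref{eq:sigma}, the distance is at most
$3\cdot6^3\pi\,\mu^{-1}R^{-3/2}$. This finishes Theorem \ref{thm:main} (i).

Suppose that $\lambda=1$, so that $w(s)=e^{-s}$. As in \cite{KRT}, split
$f_R=f^-+f^+$ into its restrictions to $s<0$ and to $s\geq0$. The function
\[
f_R(s)^2\,w(s)^{2b}=\kappa_{d-1}^2\big(2(\cosh R-\cosh s)_+\big)^{2b}
\]
is even, so $I_2(f^-)=\sigma^2/2$. Moreover,
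\[
I_3(f^-)\leq A^3\int_{-\infty}^0e^{bs}\,\dint s=\frac{A^3}b,\qquad
\EE|M(f^+)|\leq2I_1(f^+)\leq2A\int_0^\infty e^{-bs}\,\dint s=\frac{2A}b .
\]
By \eqref{eq:sigma}, $A/\sigma\to0$. Hence
$M(f^-)/\sigma\xrightarrow{D}N/\sqrt2$ by Lemma \ref{lem:BE}, while
$M(f^+)/\sigma\to0$ in $L^1$. Slutsky's lemma gives Theorem \ref{thm:horo}.\qed

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Let $h(s):=\cosh^{-(d-2)}(s-\Delta)$. Because $d\geq4$,
\[
0<\int h^2\,\dint\nu=\mu^{d-1}\int_\RR\cosh^{3-d}(s)\,\dint s<\infty .
\]
The expression in brackets in the definition of $Z_{d,\lambda}$ equals $M(h_T)$,
where $h_T(s):=h(s)\mathbf 1\{|s-\Delta|\leq T\}$. As a process in $T$, it is
right-continuous with independent centred increments, and it is bounded in $L^2$
by \eqref{eq:moments}. By the martingale convergence theorem it converges almost
surely and in $L^2$ to a centred variable $Z_{d,\lambda}$ of variance
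$\int h^2\,\dint\nu$. Letting $T\to\infty$ in Campbell's theorem gives
$\EE e^{\mathrm izZ_{d,\lambda}}
=\exp\int(e^{\mathrm izh}-1-\mathrm izh)\,\dint\nu$. This is the
L\'evy--Khinchin form of an infinitely divisible law without Gaussian component.

Now put $g_R:=e^{-(d-2)R}f_R$. We have
$V(t)\sim\omega_{d-1}\mu^{d-3}t^{d-2}/(d-2)$ as $t\to\infty$, and
$t_R(s)\sim e^R/(2\mu\cosh(s-\Delta))$ as $R\to\infty$. Hence, pointwise,
\[
g_R\longrightarrow Ch,\qquad C:=\frac{\omega_{d-1}}{(d-2)2^{d-2}\mu}.
\]
From $2\tau+\mu^2\tau^2\leq(1+\tau)^2$ we get $V(t)\leq\omega_{d-1}(1+t)^{d-2}$.
So \eqref{eq:height} yields
$0\leq g_R\leq\omega_{d-1}w^{2-d}=\omega_{d-1}\mu^{2-d}h$. By
\eqref{eq:moments} and dominated convergence,
\[
\EE\big(M(g_R)-CZ_{d,\lambda}\big)^2=\lim_{T\to\infty}I_2(g_R-Ch_T)
=\int(g_R-Ch)^2\,\dint\nu\xrightarrow[R\to\infty]{}0 .
\]
As $M(g_R)=e^{-(d-2)R}(S_R-\EE S_R)$, this is the assertion.\qed

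\begin{remark}
The orders of $\Var S_R$ found in \cite{KRT} have been obtained along the way.
The order is $e^R$ for $d=2$ and $\lambda<1$, by \eqref{eq:lower2} and
\eqref{eq:upper2}. It is $Re^{(d-1)R}$ if $d=3$ or $\lambda=1$, by
\eqref{eq:sigma}. It is $e^{2(d-2)R}$ for $d\geq4$ and $\lambda<1$, by the
convergence in $L^2$.
\end{remark}

\section{Comparison with earlier proofs}\label{sec:comparison}

\paragraph{What is taken over.}
The reduction to the process $\xi$, the martingale construction of
$Z_{d,\lambda}$, the use of dominated convergence for $g_R$, and the splitting
at $s=0$ that explains the variance $1/2$ all come from \cite{KRT}. Combining
this splitting with a normal approximation bound is the method of \cite{KRT2}.
Lemma \ref{lem:BE} and its derivation by infinite divisibility belong to the
theory of Poisson random sums. It is classical that umbilic hypersurfaces are
affine sections of the hyperboloid, see \cite{CR}. For $\lambda=0$, an integral
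representation of the section volume related to Proposition \ref{prop:section}
is used in \cite[Section 5.1]{BH}.

\paragraph{What is replaced.}
In \cite[Section 4]{KRT} the sections are computed in the upper half-space
model, separately for $\lambda=1$ and $\lambda<1$. Three further lemmas locate
the equidistant, bound the intrinsic radius and find the asymptotics of the
volume. A four-part analysis of the cumulants follows in
\cite[Section 5.1]{KRT}. Here one computation, valid for every $\lambda$, and
the two inequalities \eqref{eq:height} are enough, and the cases $d=3$ and
$\lambda=1$ become the same calculation.

The normal approximation in \cite{HHT,KRT,KRT2,BHT} relies on Malliavin--Stein
bounds for Poisson $U$-statistics, such as those of \cite{RS,Schulte}. For $S_R$
they involve the ratio $\sqrt{I_4}/I_2$. The classical theorem gives
$I_3/I_2^{3/2}$ instead, which is never larger by the Cauchy--Schwarz
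inequality. This is the source of the better rate for $d=3$. Finally, the
non-Gaussian limits in \cite{KRT,BHT} are obtained by proving convergence of
characteristic functions and then identifying the limit law. Building
$Z_{d,\lambda}$ from the same process as $S_R$ reduces both steps to the
variance formula.

\end{document}
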